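# The edit distance function of a random forbidden graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin conjectured an asymptotic formula for the edit distance function of the class of graphs with no induced copy of a random graph $F\sim G(n,p_0)$. Martin and Riasanovsky proved it for $0.381\ldots\le p_0\le 0.618\ldots$. We prove it for every $p_0\in(0,1)$ and determine the second-order term. When $p_0$ depends on $n$, we show that the formula holds exactly when $\min\{p_0,1-p_0\}=n^{-o(1)}$. We also prove the analogous theorem for edge-colourings with any fixed number of colours.

## 1. Introduction

Let $\mathrm{Forb}(F)$ be the class of graphs with no induced copy of $F$. Consider the largest proportion of pairs that must be changed to bring an $N$-vertex graph of density $p$ into $\mathrm{Forb}(F)$. Its limit as $N\to\infty$ is the *edit distance function*, which we denote by $\mathrm{ed}_F(p)$. All logarithms are natural. For $p_0\in(0,1)$ put

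$$
m(p)=\min\left\{\frac{p}{-\log(1-p_0)},\ \frac{1-p}{-\log p_0}\right\}.
$$

**Conjecture** (Martin [9, §8.1]). *Fix $p_0\in(0,1)$ and let $F\sim G(n,p_0)$. Then asymptotically almost surely (a.a.s.)*

$$
\mathrm{ed}_F(p)=(1+o(1))\,\frac{2\log n}{n}\,m(p)\qquad\text{for all }p\in[0,1].\tag{1}
$$

The two terms in $m(p)$ correspond to two simple strategies. One partitions the vertices into $\chi(F)-1$ classes and makes each class independent. The other uses $\chi(\overline F)-1$ classes and makes each a clique. The conjecture says that no other strategy is asymptotically better, even one designed for the particular graph $F$.

### Previous results

The case $p_0=1/2$ is due to Alon and Stav (see [10, Proposition 3]). The best previous result is that of Martin and Riasanovsky [10, Theorem 4]. With $\varphi$ the golden ratio, they proved (1):

- for all $p$, if $1-\varphi^{-1}\le p_0\le\varphi^{-1}$;
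- for $p\in[1/3,1]$, if $p_0<1-\varphi^{-1}$;
- for $p\in[0,2/3]$, if $p_0>\varphi^{-1}$.

In the last two cases the range of $p$ misses the maximum of $m$. So these results do not determine the maximum edit distance from $\mathrm{Forb}(F)$.

### New results

Throughout, write

$$
\Lambda=\log n-\log\log n .
$$

**Theorem 1.** *Let $n$ be sufficiently large. Suppose that $q=\min\{p_0,1-p_0\}\ge n^{-1/200}$, and put $L=\log(1/q)$. With probability at least $1-4/n$, the graph $F\sim G(n,p_0)$ satisfies*

$$
\frac{2(\Lambda-22L)}{n}\,m(p)\ \le\ \mathrm{ed}_F(p)\ \le\ \frac{2(\Lambda+3L)}{n}\,m(p)\qquad\text{for all }p\in[0,1].
$$

In particular, the conjecture is true. For fixed $p_0$ we obtain, a.a.s. and uniformly in $p$,

$$
\mathrm{ed}_F(p)=\frac{2\bigl(\log n-\log\log n+O(1)\bigr)}{n}\,m(p).
$$

This is sharper than (1), so it also improves [10] in the range covered there.

**Corollary 2.** *Let $F\sim G(n,p_0)$.*

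*(a) For fixed $p_0$, a.a.s.*

$$
\max_p\mathrm{ed}_F(p)=\frac{2(\Lambda+O(1))}{-n\log(p_0(1-p_0))},
$$

*and every maximiser equals $\frac{\log(1-p_0)}{\log(p_0(1-p_0))}+O(1/\log n)$.*

*(b) For fixed $p_0$, a.a.s. the following holds for all $p\in(0,1)$:*

$$
\lim_{N\to\infty}\frac{-\log\mathbb P\bigl(G(N,p)\in\mathrm{Forb}(F)\bigr)}{\binom N2}
=\frac{2(\Lambda+O(1))}{n}\min\left\{\frac{\log(1-p)}{\log(1-p_0)},\frac{\log p}{\log p_0}\right\}.
$$

*(c) For $p_0=p_0(n)\in(0,1)$, formula (1) holds a.a.s., uniformly in $p$, if and only if $\min\{p_0,1-p_0\}=n^{-o(1)}$.*

Theorem 1 is the two-colour case of Theorem 3 below.

### Method

We adapt the strategy that Berikkyzy, Martin and Peck [4] used for powers of cycles. Suppose that a coloured regularity graph $K$ beats the conjectured bound. At its optimal weighting, all vertices of positive weight have the same weighted degree. This is Sidorenko's symmetrization identity [13], applied to edit distance in [9]. The idea in [4] is to turn this identity into combinatorial degree conditions that force the forbidden graph to embed in $K$, a contradiction.

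Here we turn the identity into a *maximum* degree bound for a system of constraints on about $n$ points (Lemma 4). There are infinitely many $K$, but few enough such systems for a union bound. A random graph nearly satisfies all of them (Theorem 5), and the degree bound leaves room to repair the errors (Theorem 8). Unlike [10], we need no structural classification of the optimal $K$.

## 2. Types and the multicolour theorem

Fix $r\ge2$. An *$r$-graph* is a colouring of the pairs of a finite set with colours from $[r]$. For an $r$-graph $F$ and a probability vector $\mathbf p$ on $[r]$, define $\mathrm{ed}_F(\mathbf p)$ as before. Now $\mathbf p$ gives the colour densities, and an edit recolours one pair. For $S\subseteq[r]$ write $\mathbf p(S)=\sum_{c\in S}p_c$.

A *type* $K$ consists of a nonempty finite set $U$ and nonempty sets $K(u,v)=K(v,u)\subseteq[r]$ for $u,v\in U$, with $K(u,u)\ne[r]$. Write $F\mapsto K$ if some map $\psi:V(F)\to U$ satisfies $F(xy)\in K(\psi(x),\psi(y))$ for all distinct $x,y$. Put

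$$
g_K(\mathbf p)=\min_{\mathbf x}\sum_{u,v\in U}x_ux_v\bigl(1-\mathbf p(K(u,v))\bigr),
$$

where $\mathbf x$ ranges over probability vectors on $U$. For $r=2$, with colours "edge" and "non-edge", types are the usual coloured regularity graphs.

For every $F$ with at least two vertices,

$$
\mathrm{ed}_F(\mathbf p)=\inf\{g_K(\mathbf p):F\not\mapsto K\}.\tag{2}
$$

This is due to Balogh and Martin [3] for graphs and to Axenovich and Martin [2, Theorem 8] for $r$-graphs.

Let $\rho$ be a probability vector on $[r]$, possibly depending on $n$. In Sections 2–5 we assume that $n$ is sufficiently large in terms of $r$ alone, and that

$$
q:=\min_c\rho_c\ge n^{-1/200}.
$$

Put $L=\log(1/q)$, so $L\ge\log 2$. Let $F$ be the random $r$-graph on $[n]$ whose pairs are coloured independently according to $\rho$. For nonempty $S\subseteq[r]$ define

$$
w(S)=-\log\rho(S).
$$

Then $w([r])=0$. For every other nonempty $S$ we have $q\le\rho(S)\le1-q$, so

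$$
q\le w(S)\le L.\tag{3}
$$

Finally, let

$$
m(\mathbf p)=\min_{\emptyset\ne S\subsetneq[r]}\frac{1-\mathbf p(S)}{w(S)}.
$$

**Theorem 3.** *With probability at least $1-2^r/n$, every probability vector $\mathbf p$ satisfies*

$$
\frac{2(\Lambda-22L)}{n}\,m(\mathbf p)\ \le\ \mathrm{ed}_F(\mathbf p)\ \le\ \frac{2(\Lambda+3L)}{n}\,m(\mathbf p).
$$

Taking $\rho=(p_0,1-p_0)$ and $\mathbf p=(p,1-p)$ gives Theorem 1.

The proof uses the parameters

$$
\Delta=2(\Lambda-21L),\qquad D=\frac{2\log n}{q},\qquad B=n^{1/20}.
$$

For large $n$ we have $1<\Delta\le2\log n$ and $1\le D\le n^{1/100}$.

## 3. From optimal weights to a maximum degree bound

The next lemma combines symmetrization with a local switching argument in the style of Lovász [8]. It loses nothing in rounding, however large $U$ is and however small the optimal weights are.

**Lemma 4.** *Let $A$ be a real symmetric matrix indexed by a nonempty finite set $U$. Let $h$ be the minimum of $\mathbf x^TA\mathbf x$ over probability vectors $\mathbf x$. For every $N\ge1$ there is a map $\psi:[N]\to U$ such that*

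$$
\sum_{j\ne i}A_{\psi(i)\psi(j)}\le(N-1)h\qquad\text{for every }i\in[N].
$$

*Proof.* Let $\mathbf x$ be a minimiser, with support $U_0$. For $u,v\in U_0$, we may move a small mass $\varepsilon$ of either sign from $v$ to $u$. This changes the quadratic form by

$$
2\varepsilon\bigl((A\mathbf x)_u-(A\mathbf x)_v\bigr)+O(\varepsilon^2).
$$

So $(A\mathbf x)_u$ is constant on $U_0$, and averaging with weights $x_u$ gives

$$
(A\mathbf x)_u=h\qquad(u\in U_0).\tag{4}
$$

Choose $\psi:[N]\to U_0$ minimising $\sum_{i<j}A_{\psi(i)\psi(j)}$. Changing one value of $\psi$ cannot decrease this sum. Hence, for every $i\in[N]$ and $u\in U_0$,

$$
\sum_{j\ne i}A_{\psi(i)\psi(j)}\le\sum_{j\ne i}A_{u\,\psi(j)}.
$$

Average over $u$ with weights $x_u$. By (4), the right side becomes $\sum_{j\ne i}(A\mathbf x)_{\psi(j)}=(N-1)h$. ∎

## 4. A random colouring nearly realises every light pattern

A *pattern* $P$ on a finite set $V$ assigns a nonempty set $P(ij)\subseteq[r]$ to each pair of distinct elements of $V$. Its *support graph* $G$ consists of the pairs with $P(ij)\ne[r]$. Give the pair $ij$ the weight $w_{ij}=w(P(ij))$, and write $w(J)$ for the total edge weight of a subgraph $J\subseteq G$.

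Call $P$ *light* if

$$
\sum_{j\ne i}w_{ij}\le\Delta\qquad\text{for every }i\in V.
$$

By (3), the support graph of a light pattern has maximum degree at most $D$.

A bijection $\pi:V\to[n]$ *violates* the pair $ij$ in $F$ if $F(\pi(i)\pi(j))\notin P(ij)$. It is *valid* for $F$ if it violates no pair.

**Theorem 5.** *With probability at least $1-e^{-n}$, the following holds. For every light pattern on $n$ points, some bijection violates at most $n^{9/10}$ pairs in $F$.*

This is an approximate universality theorem for logarithmic degrees. For recent universality results on bounded-degree graphs in sparse random graphs, see [5].

The proof starts from a second moment estimate organised by components of the overlap, as in Riordan's work on spanning subgraphs [12]. We then amplify a small success probability by concentration, an idea used by Frieze [6].

### 4.1. The overlap of two copies of a pattern

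Let $\tau(H)$ be the number of spanning trees of $H$. We need a crude bound of the kind studied by Alon [1] and Kostochka [7].

**Lemma 6.** *If $H$ is a connected graph on $k\ge2$ vertices with degrees $d_u$, then $\prod_ud_u\le4^k\tau(H)$.*

*Proof.* The product counts the maps $f$ that send each vertex to one of its neighbours. Each weak component of the digraph $u\to f(u)$ contains exactly one directed cycle. Delete one arc $u\to f(u)$ from each cycle. What remains is a spanning forest with the same components, and each tree is oriented towards the tail $u$ of its deleted arc. Extend this forest to a spanning tree $T$ of $H$.

The map $f$ is determined by $T$, the subforest, and the deleted arc in each component. Given $T$, there are at most $2^k$ subforests. A component of order $s$ allows at most $s(s-1)\le2^s$ arcs, so there are at most $2^k$ choices of arcs in total. ∎

Fix a light pattern on $[n]$ with support graph $G$. For a permutation $\sigma$ of $[n]$, let $J_\sigma$ be the graph formed by the edges $ij\in G$ with $\sigma(i)\sigma(j)\in G$. Let $v(J_\sigma)$ be its number of non-isolated vertices.

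**Lemma 7.** *If $\sigma$ is a uniformly random permutation, then*

$$
\mathbb E\exp\bigl(w(J_\sigma)+v(J_\sigma)\bigr)\le e^B.
$$

*Proof.* Define a graph $\Gamma$ on $[n]^2$ by joining $(i,x)$ to $(j,y)$ when both $ij$ and $xy$ are edges of $G$. Give this edge the weight $w_{ij}$. The maximum degree of $\Gamma$ is at most $D^2$.

Call $Q\subseteq[n]^2$ a *piece* if $|Q|\ge2$, the graph $\Gamma[Q]$ is connected, and both coordinate projections are injective on $Q$. Let $w(Q)$ be the total edge weight of $\Gamma[Q]$, and put

$$
z(Q)=(e^2/n)^{|Q|}\,e^{w(Q)}.
$$

Let $\hat\sigma=\{(i,\sigma(i)):i\in[n]\}$. The nontrivial components of $\Gamma[\hat\sigma]$ are disjoint pieces. They correspond, with their weights, to the nontrivial components of $J_\sigma$. A given set of $t\le n$ points lies in $\hat\sigma$ with probability at most $(n-t)!/n!\le(e/n)^t$. Summing over all families $\mathcal Q$ of disjoint pieces, including the empty family, we get

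$$
\mathbb E\,e^{w(J_\sigma)+v(J_\sigma)}\le\sum_{\mathcal Q}\prod_{Q\in\mathcal Q}z(Q)\le\exp\Bigl(\sum_Qz(Q)\Bigr).
$$

It remains to show that $\sum_Qz(Q)\le B$.

There are at most $n^2D^2/2$ pieces of size two, and each has $w(Q)\le L$. Together they contribute at most $e^4D^2/(2q)\le28n^{1/40}$.

Now fix $k\ge3$. For a piece $Q$ of size $k$ and $u\in Q$, let $d_u$ be the degree of $u$ in $\Gamma[Q]$. There are at most $4^k$ rooted plane trees on $k$ vertices, and each has at most $n^2D^{2k}$ homomorphisms to $\Gamma$. So $\Gamma$ has at most $n^2(4D^2)^k$ subtrees of order $k$. By Lemma 6,

$$
\sum_{|Q|=k}\ \prod_{u\in Q}d_u\le4^k\sum_{|Q|=k}\tau(\Gamma[Q])\le n^2(16D^2)^k.\tag{5}
$$

The first projection is injective on $Q$, so the weighted degree of $u$ in $\Gamma[Q]$ is at most $\min\{Ld_u,\Delta\}$. Therefore

$$
z(Q)\le\frac{\prod_{u\in Q}d_u}{n^2(16D^2)^k}\prod_{u\in Q}\beta_u,
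\qquad\text{where}\quad
\beta_u=\frac{16e^2D^2\,n^{2/k}}{n\,d_u}\,e^{\min\{Ld_u,\Delta\}/2}.\tag{6}
$$

We claim that $\beta_u\le1/2$ for every $u$.

*Case 1: $Ld_u\le\frac13\log n$.* Since $k\ge3$ and $D\le n^{1/100}$,

$$
\beta_u\le16e^2D^2\,n^{2/3-1+1/6}\le\tfrac12 .
$$

*Case 2: $Ld_u>\frac13\log n$.* Then $k>d_u>\frac{\log n}{3L}$, so $n^{2/k}\le e^{6L}$. Also $D^2=4e^{2L}\log^2n$ and $e^{\Delta/2}=ne^{-21L}/\log n$. Hence

$$
\beta_u\le16e^2\cdot4e^{2L}\log^2n\cdot e^{6L}\cdot\frac{3L}{n\log n}\cdot\frac{ne^{-21L}}{\log n}
=192e^2Le^{-13L}.
$$

Since $L\le e^L$ and $e^L\ge2$, this is at most $192e^2\,2^{-12}<1/2$.

By (5) and (6), the pieces of size $k$ contribute at most $2^{-k}$. Thus $\sum_Qz(Q)\le28n^{1/40}+1\le B$. ∎

### 4.2. Proof of Theorem 5

Fix a light pattern on $[n]$ with support graph $G$. We show that its failure probability is at most $\exp(-n^{6/5})$, and then take a union bound.

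**Step 1: the second moment.** Let $X$ be the number of permutations valid for $F$. Each is valid with probability $\theta=e^{-w(G)}$, so $\mu:=\mathbb EX=n!\,\theta$. Put

$$
Y=\sum_{\pi,\pi'\text{ valid}}\exp\bigl(v(J_{\pi'^{-1}\pi})\bigr),
$$

where the sum is over ordered pairs. Clearly $Y\ge X^2$.

Fix $\pi,\pi'$ and let $\sigma=\pi'^{-1}\pi$. The pairs of $F$ constrained by both permutations are exactly the edges of $\pi(J_\sigma)$. Suppose that $\pi$ requires such a pair to have a colour in $S$, and $\pi'$ requires a colour in $S'$. Both requirements hold with probability

$$
\rho(S\cap S')\le\rho(S')=\rho(S)\rho(S')e^{w(S)}.
$$

So $\pi$ and $\pi'$ are both valid with probability at most $\theta^2e^{w(J_\sigma)}$. Lemma 7 now gives

$$
\mathbb EX^2\le\mathbb EY\le e^B\mu^2.
$$

The Paley–Zygmund inequality gives $\mathbb P(X\ge\mu/2)\ge e^{-B}/4$. Markov's inequality gives $\mathbb P(Y>8e^{2B}\mu^2)\le e^{-B}/8$. Let $\mathcal A$ be the set of $r$-graphs on $[n]$ for which $X\ge\mu/2$ and $Y\le8e^{2B}\mu^2$. Then

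$$
\mathbb P(F\in\mathcal A)\ge e^{-B}/8.\tag{7}
$$

**Step 2: members of $\mathcal A$ tolerate many recolourings.** Fix $F'\in\mathcal A$. It has a valid permutation, since $X\ge\mu/2>0$. Choose $\pi,\pi'$ independently and uniformly among the permutations valid for $F'$. By Jensen's inequality,

$$
\mathbb E\,v(J_{\pi'^{-1}\pi})\le\log\frac{Y(F')}{X(F')^2}\le2B+\log32.
$$

For a pair $\xi\in\binom{[n]}2$, let $\alpha_\xi$ be the probability that $\xi$ is an edge of $\pi(G)$. Since $G$ has maximum degree at most $D$,

$$
\sum_\xi\alpha_\xi^2=\mathbb E\,\bigl|E(\pi(G))\cap E(\pi'(G))\bigr|\le\frac D2(2B+\log32)\le n^{1/10}.
$$

Suppose that $F$ differs from $F'$ on a set $T$ of at most $n^{8/5}$ pairs. Any pair that $\pi$ violates in $F$ is an edge of $G$ whose image lies in $T$. By Cauchy–Schwarz, the expected number of violations is at most

$$
\sum_{\xi\in T}\alpha_\xi\le\bigl(n^{8/5}\,n^{1/10}\bigr)^{1/2}\le n^{9/10}.
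$$

So some permutation violates at most $n^{9/10}$ pairs in $F$.

**Step 3: $F$ is almost always close to $\mathcal A$.** Let $Z$ be the least number of pairs that must be recoloured to move $F$ into $\mathcal A$. It is a function of $\binom n2$ independent colours, and changing one colour changes it by at most one. By the bounded differences inequality [11], for $t\ge0$ each of $\mathbb P(Z\ge\mathbb EZ+t)$ and $\mathbb P(Z\le\mathbb EZ-t)$ is at most $\exp(-4t^2/n^2)$.

The lower tail and (7) give

$$
e^{-B}/8\le\mathbb P(Z=0)\le\exp\bigl(-4(\mathbb EZ)^2/n^2\bigr).
$$

Hence $\mathbb EZ\le\frac n2\sqrt{B+\log8}\le\frac12n^{8/5}$. The upper tail with $t=\frac12n^{8/5}$ then gives

$$
\mathbb P(Z>n^{8/5})\le\exp(-n^{6/5}).
$$

By Step 2, this bounds the failure probability for our fixed pattern.

**Step 4: the union bound.** A light pattern on $[n]$ is specified by listing at most $nD$ pairs together with their colour sets. So the number of light patterns is at most

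$$
(2^rn^2)^{nD}=\exp\bigl(O(n^{1.01}\log n)\bigr).
$$

Multiplying by $\exp(-n^{6/5})$ gives at most $e^{-n}$. ∎

## 5. Proof of Theorem 3

For a type $K$ on $U$, define

$$
h(K)=\min_{\mathbf x}\sum_{u,v\in U}x_ux_v\,w(K(u,v)),
$$

where $\mathbf x$ ranges over probability vectors. We first turn Theorem 5 into an exact embedding theorem that holds for all types at once.

**Theorem 8.** *With probability at least $1-e^{-n}$, we have $F\mapsto K$ for every type $K$ with $h(K)\le(\Delta-1)/n$.*

*Proof.* Assume that $F$ satisfies the conclusion of Theorem 5, and let $K$ be such a type. Put

$$
s=\lceil n^{9/10}\rceil,\qquad N=n+\lceil s(D+1)\rceil\le n+3n^{0.91}.
$$

Apply Lemma 4 to the matrix $A_{uv}=w(K(u,v))$ to obtain $\psi:[N]\to U$. Define a pattern on $[N]$ by $P(ij)=K(\psi(i),\psi(j))$. Every point has weighted degree at most

$$
(N-1)h(K)\le(\Delta-1)(1+3n^{-0.09})\le\Delta.
$$

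So $P$ is light, and its support graph $G$ has maximum degree at most $D$.

Greedily choose an independent set $R$ of size $s$ in $G$. The set $R$ and its neighbours occupy at most $s(D+1)$ points. Choose a set $V$ of $n$ points outside them. Every point of $R$ is then isolated in $G[V\cup R]$.

The restriction of $P$ to $V$ is light. So some bijection $\pi:V\to[n]$ violates at most $s$ pairs in $F$. Choose one endpoint of each violated pair, and let $W\subseteq V$ be the set of chosen points. Then $|W|\le|R|$. Define an injection $\iota:[n]\to V\cup R$ that agrees with $\pi^{-1}$ outside $\pi(W)$ and sends the vertices of $\pi(W)$ to distinct points of $R$.

Let $x,y\in[n]$ be distinct. If $\iota(x)$ or $\iota(y)$ lies in $R$, then $P(\iota(x)\iota(y))=[r]$. Otherwise both lie in $V\setminus W$, so $\pi$ does not violate that pair. In both cases

$$
F(xy)\in P(\iota(x)\iota(y))=K\bigl(\psi(\iota(x)),\psi(\iota(y))\bigr).
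$$

Thus $\psi\circ\iota$ shows that $F\mapsto K$. ∎

### The lower bound

Assume the conclusion of Theorem 8. By the definition of $m$,

$$
1-\mathbf p(S)\ge m(\mathbf p)\,w(S)
$$

for every $\mathbf p$ and every nonempty $S\subseteq[r]$. (For $S=[r]$ both sides are zero.) Hence $g_K(\mathbf p)\ge m(\mathbf p)h(K)$ for every type $K$.

If $F\not\mapsto K$, then $h(K)>(\Delta-1)/n$. By (2), and since $2L>1$,

$$
\mathrm{ed}_F(\mathbf p)\ge\frac{\Delta-1}{n}\,m(\mathbf p)\ge\frac{2(\Lambda-22L)}{n}\,m(\mathbf p)\qquad\text{for all }\mathbf p.
$$

### The upper bound

This is the usual first moment argument. Fix a nonempty $S\subsetneq[r]$ and put

$$
\ell=\left\lceil\frac{2(\Lambda+2L)}{w(S)}\right\rceil,\qquad k=\ell+1.
$$

By (3), we have $k\ge(\log n)/L$ and $\ell\le(2\Lambda+5L)/w(S)\le2D$. The expected number of $k$-sets all of whose pairs have colours in $S$ is

$$
\binom nke^{-w(S)\binom k2}\le\Bigl(\frac{e\log n}{k}\,e^{-2L}\Bigr)^k\le(eLe^{-2L})^k\le e^{-Lk}\le\frac1n .
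$$

Suppose that there is no such set. Let $t=\lceil n/\ell\rceil-1$. Let $K$ be the type on $t$ vertices with $K(u,u)=S$ and $K(u,v)=[r]$ for $u\ne v$. An embedding of $F$ would send at most $\ell$ vertices to each vertex of $K$. Since $t\ell<n$, we have $F\not\mapsto K$. Using uniform weights in (2),

$$
\mathrm{ed}_F(\mathbf p)\le\frac{1-\mathbf p(S)}{t}\le\frac{\ell}{n-\ell}\bigl(1-\mathbf p(S)\bigr)\le\frac{2\Lambda+6L}{n}\cdot\frac{1-\mathbf p(S)}{w(S)}.
$$

The last step uses $\ell\le2n^{1/100}$ and $L\ge\log2$.

With probability at least $1-(2^r-2)/n$, this holds for all $S$ and all $\mathbf p$. Minimising over $S$ gives the upper bound. The total failure probability is at most $(2^r-2)/n+e^{-n}\le2^r/n$. This proves Theorem 3, and hence Theorem 1. ∎

## 6. Proof of Corollary 2

Write $a=-\log(1-p_0)$, $b=-\log p_0$ and $p^*=a/(a+b)$. The function $m$ has slope $1/a$ to the left of $p^*$ and slope $-1/b$ to the right. Its maximum is $m(p^*)=p^*/a=1/(a+b)$.

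**(a)** For fixed $p_0$, Theorem 1 gives $\mathrm{ed}_F(p)=(1+O(1/\log n))\frac{2\Lambda}{n}m(p)$ uniformly in $p$. This gives the maximum value. It also shows that any maximiser $p$ satisfies $m(p)\ge m(p^*)-O(1/\log n)$, so $p=p^*+O(1/\log n)$.

**(b)** By an identity of Thomason (see [10, Theorem 5]), the limit equals

$$
-\log\bigl(p(1-p)\bigr)\cdot\mathrm{ed}_F\!\left(\frac{\log(1-p)}{\log(p(1-p))}\right).
$$

Now apply Theorem 1.

**(c)** If $q=n^{-o(1)}$, then $L=o(\log n)$, and Theorem 1 gives (1).

Otherwise, pass to a subsequence and take complements if necessary, so that $p_0\le n^{-c}$ for some fixed $c\in(0,1)$. Formula (1) would give

$$
\frac{\mathrm{ed}_F(p^*)}{p^*}=(1+o(1))\frac{2\log n}{na}.\tag{8}
$$

Passing to a further subsequence, we may assume that $na$ either tends to infinity or is bounded.

Suppose that $na\to\infty$, and let $k=\lceil2\log(na)/a\rceil+1$. The expected number of independent $k$-sets in $F$ is at most $(e/(ka))^k=o(1)$. So a.a.s.

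$$
\chi(F)-1\ge(1-o(1))\frac{na}{2\log(na)}.
$$

The first editing strategy from the introduction gives $\mathrm{ed}_F(p^*)\le p^*/(\chi(F)-1)$. Since $\log(na)\le(1-c+o(1))\log n$, this contradicts (8).

Suppose instead that $na$ is bounded. Then the right side of (8) tends to infinity. If $F$ has an edge, deleting all edges shows that $\mathrm{ed}_F(p^*)\le p^*$, so (8) fails. If $F$ has no edge, Turán's theorem gives $\mathrm{ed}_F(0)=1/(n-1)>0$. Since $m(0)=0$, formula (1) fails again. ∎

## References

1. N. Alon, The number of spanning trees in regular graphs, *Random Structures Algorithms* 1 (1990).
2. M. Axenovich and R. R. Martin, Multicolor and directed edit distance, *J. Comb.* 2 (2011); arXiv:1106.2870.
3. J. Balogh and R. Martin, Edit distance and its computation, *Electron. J. Combin.* 15 (2008), R20.
4. Z. Berikkyzy, R. R. Martin and C. Peck, On the edit distance of powers of cycles, arXiv preprint (2015); *Discrete Math.* 342 (2019).
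5. *Universality in random graphs via containers*, preprint (2026), arXiv:2612.11595.
6. A. M. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990).
7. A. V. Kostochka, The number of spanning trees in graphs with a given degree sequence, *Random Structures Algorithms* 6 (1995).
8. L. Lovász, On decomposition of graphs, *Studia Sci. Math. Hungar.* 1 (1966).
9. R. Martin, The edit distance function and symmetrization, *Electron. J. Combin.* 20(3) (2013), P26; arXiv:1007.1897.
10. R. R. Martin and A. W. N. Riasanovsky, On the edit distance function of the random graph, *Combin. Probab. Comput.* 31 (2022); arXiv:2007.08409.
11. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press.
12. O. Riordan, Spanning subgraphs of random graphs, *Combin. Probab. Comput.* 9 (2000).
13. A. Sidorenko, Boundedness of optimal matrices in extremal multigraph and digraph problems, *Combinatorica* 13 (1993), 109–120.

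Theorem and section numbers for [2], [9] and [10] refer to the arXiv versions.
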